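# Fully Mackey complete Banach spaces are fully Mazur, and need not have property (C)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Banach space. We prove that the Mackey topology $\mu(X,Y)$ is complete for every closed norming subspace $Y\subset X^*$ if and only if every such $Y$ is weak\* sequentially dense in $X^*$. Thus fully Mackey complete spaces and fully Mazur spaces coincide. This was previously known for spaces with property $(\mathcal E')$. We also construct a scattered compact space $L$ such that $C(L)$ is fully Mackey complete but fails Corson's property (C), and hence fails $(\mathcal E')$. Both results hold in ZFC and answer questions of Guirao, Martínez-Cervantes and Rodríguez.

## 1. Introduction

All Banach spaces are real, and "closed" means norm-closed. A subspace $Y\subset X^*$ is *norming* if there is $c>0$ such that $\sup_{y\in B_Y}|y(x)|\ge c\|x\|$ for all $x\in X$. We use the following notation.

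- $\mathcal K(Y)$ is the family of absolutely convex $w^*$-compact subsets of $Y$.
- $\mu(X,Y)$ is the topology on $X$ of uniform convergence on the members of $\mathcal K(Y)$.
- $S_1(Y)$ is the set of $w^*$-limits in $X^*$ of sequences from $Y$.

Following [5], $X$ is *fully Mackey complete* if $(X,\mu(X,Y))$ is complete for every closed norming $Y\subset X^*$. It is *fully Mazur* if every such $Y$ has the *Mazur property*: each $w^*$-sequentially continuous linear functional on $Y$ is $w^*$-continuous.

The space $X$ has *Efremov's property* $(\mathcal E)$ if every point in the $w^*$-closure of a bounded convex set $C\subset X^*$ is the $w^*$-limit of a sequence in $C$. It has *property* $(\mathcal E')$ if every $w^*$-sequentially closed bounded convex subset of $X^*$ is $w^*$-closed. It has *Corson's property* (C) if every family of closed convex subsets of $X$ with empty intersection has a countable subfamily with empty intersection. One has $(\mathcal E)\Rightarrow(\mathcal E')\Rightarrow(\mathrm C)$; see [9].

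### Previous results

Bonet and Cascales [1] showed that spaces containing $\ell_1(\mathfrak c)$ are not fully Mackey complete. Guirao and Montesinos [3] showed that $\ell_1(\omega_1)$ is not fully Mackey complete either. Guirao, Montesinos and Zizler [4] proved that fully Mazur spaces are fully Mackey complete, and that spaces with $w^*$-Fréchet–Urysohn dual ball are fully Mazur.

The strongest results I know of are those of Guirao, Martínez-Cervantes and Rodríguez [5]. Their main theorems characterize the two classes separately.

- $X$ is fully Mazur if and only if $S_1(Y)=X^*$ for every closed norming $Y$ [5, Theorem 3.3].
- $X$ is fully Mackey complete if and only if, for every closed norming $Y$ and every $x^*\notin Y$, there is $K\in\mathcal K(Y\oplus\mathbb Rx^*)$ with $x^*\in\overline{K\cap Y}^{w^*}$ [5, Theorem 3.5].

They also prove that $(\mathcal E)$ implies both properties, and that the two properties are equivalent for spaces with $(\mathcal E')$ [5, Corollaries 3.4 and 3.2]. Martínez-Cervantes and Poveda [9] later proved that (C) implies $(\mathcal E')$ under the Proper Forcing Axiom. Under that axiom, the equivalence therefore extends to spaces with (C).

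Problem 4.13 of [5] asks whether the equivalence holds in general. Problem 4.14 asks whether full Mackey completeness implies $(\mathcal E')$, or at least (C).

### New results

**Theorem A.** *For every Banach space $X$ the following are equivalent.*

1. *$X$ is fully Mackey complete.*
2. *$X$ is fully Mazur.*
3. *$S_1(Y)=X^*$ for every closed norming subspace $Y\subset X^*$.*

The new implication is (1)⇒(2). It replaces the compact set in [5, Theorem 3.5] by a convergent sequence, with no hypothesis on $X$.

The corresponding implication for a single subspace is false. Indeed, $\mu(X,X^*)$ is always complete, whereas $(X^*,w^*)$ fails the Mazur property for $X=\ell_\infty$. The proof must therefore construct new norming subspaces.

**Theorem B.** *There is a scattered compact space $L$ of weight $\omega_1$ such that $C(L)$ is fully Mazur, hence fully Mackey complete, but fails property* (C). *Moreover, $C[0,\omega_1]$ is a quotient of $C(L)$.*

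This answers both parts of Problem 4.14 negatively. In particular, Theorem A cannot be reduced to the known case of spaces with $(\mathcal E')$, and the sufficient condition $(\mathcal E)$ is not necessary.

Section 5 gives some consequences. It also points out that the remaining problem of [5] is settled by a theorem of Pytkeev.

## 2. Preliminaries

A linear functional on a subspace of $X^*$ is $w^*$-continuous exactly when it is evaluation at a point of $X$. Besides the results quoted above, we use two known facts.

**(G)** (Grothendieck's completeness theorem; [6, §21.9], [5, Fact 2.1].) Let $Y\subset X^*$ be norming. Then $(X,\mu(X,Y))$ is complete if and only if every linear functional on $Y$ that is $w^*$-continuous on each $K\in\mathcal K(Y)$ is $w^*$-continuous.

**(H)** ([5, Corollary 3.6].) Closed subspaces of fully Mackey complete spaces are fully Mackey complete.

Every $w^*$-sequentially continuous linear functional is bounded, since norm-null sequences are $w^*$-null. Part (a) of the next lemma is [4, Lemma 11].

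**Lemma 2.1.** *Let $Z\subset X^*$ be closed and norming.*

*(a) If $g\in Z^*$ is not $w^*$-continuous, then $\ker g$ is norming.*

*(b) If $u\in X^*\setminus Z$, then every $w^*$-sequentially continuous linear functional $f$ on $Z$ has a $w^*$-sequentially continuous linear extension to $Z\oplus\mathbb Ru$.*

*Proof.* (a) The space $X$ embeds isomorphically in $Z^*$, and its image is a closed subspace not containing $g$. Hence the induced map $X\to Z^*/\mathbb Rg=(\ker g)^*$ is also an isomorphic embedding.

(b) If $z_n+\lambda_nu\to0$ weak\*, with $z_n\in Z$, then $(\lambda_n)$ is bounded. This follows from the uniform boundedness principle and the closedness of $Z$.

Suppose first that $u\notin S_1(Z)$. For any such null sequence we have $\lambda_n\to0$, since otherwise $-z_n/\lambda_n\to u$ along a subsequence. Hence $z_n\to0$ weak\*, and we may put $f(u)=0$.

Suppose now that $u=w^*\text{-}\lim u_n$ with $u_n\in Z$. Passing to a subsequence, assume that the bounded sequence $(f(u_n))$ converges, and define $f(u)$ to be its limit. If $z_n+\lambda_nu\to0$ weak\*, then $z_n+\lambda_nu_n\to0$ weak\* in $Z$. Thus $f(z_n)+\lambda_nf(u_n)\to0$, and so $f(z_n)+\lambda_nf(u)\to0$. ∎

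A *convex block sequence* of $(y_n)$ is a sequence $z_k\in\operatorname{conv}\{y_n:n\in I_k\}$, where the sets $I_k$ are finite and $\max I_k<\min I_{k+1}$. A set $K\in\mathcal K(X^*)$ is *convex block compact* if every sequence in $K$ has a $w^*$-convergent convex block sequence.

Bourgain [2] proved that $B_{X^*}$ is convex block compact if $X$ does not contain $\ell_1$; see also [8]. We need a local form of this theorem. The proof follows the known stabilization argument and is included for completeness.

**Lemma 2.2.** *Suppose that $K\in\mathcal K(X^*)$ is not convex block compact. Then there is a bounded sequence $(x_j)$ in $X$ such that the operator*
$$R:X^*\to\ell_\infty,\qquad Ry=(y(x_j))_j,$$
*satisfies $R(K)\supset B_{\ell_\infty}$.*

*Proof.* For a sequence $s=(y_n)$ in $K$, put
$$o(s)=\sup_{x\in B_X}\Big(\limsup_n y_n(x)-\liminf_n y_n(x)\Big).$$
This number vanishes exactly when $s$ is $w^*$-convergent. It is unaffected by deleting finitely many terms, and does not increase on passing to convex block sequences.

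Let $s_0$ be a sequence in $K$ with no convergent convex block sequence. Recursively choose a convex block sequence $s_{k+1}$ of $s_k$ such that
$$o(s_{k+1})<\inf\{o(t):t\text{ is a convex block sequence of }s_k\}+2^{-k}.$$
Choosing $z_j$ sufficiently far out in $s_j$, we obtain $s=(z_j)_{j\geq 0}$ such that $(z_j)_{j\ge k}$ is a convex block sequence of $s_k$ for every $k$. If $t$ is a convex block sequence of $s$, then
$$o(s)\ge o(t)\ge o(s_{k+1})-2^{-k}\ge o(s)-2^{-k}\qquad\text{for all }k.$$
Hence $o(t)=d$, where $d:=o(s)>0$.

*Claim. Given infinite sets $N_1,\dots,N_m\subset\mathbb N$, there are $x\in B_X$ and $r\in\mathbb R$ such that each $N_i$ contains infinitely many $n$ with $z_n(x)>r+d/4$, and infinitely many $n$ with $z_n(x)<r-d/4$.*

Form a convex block sequence $t_k=\frac1m\sum_{i=1}^m z_{n(k,i)}$ with $n(k,i)\in N_i$. Choose $x\in B_X$ with
$$\limsup_k t_k(x)-\liminf_k t_k(x)>d-\frac d{8m}.$$
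Let $a,b$ be the upper and lower limits of $(z_n(x))$, and let $a_i,b_i$ be those along $N_i$. Then
$$d\ge a-b\ge\frac1m\sum_i(a_i-b_i)>d-\frac d{8m}.$$
Thus $a-b>7d/8$ and $\sum_i[(a-a_i)+(b_i-b)]<d/8$, where all terms are nonnegative. The claim follows with $r=(a+b)/2$.

Applying the claim repeatedly gives $x_j\in B_X$ and $r_j\in\mathbb R$ such that, for every $k$ and every $\sigma\in\{-1,1\}^k$, the set
$$N_\sigma=\{n:\sigma_j(z_n(x_j)-r_j)>d/4\text{ for all }j\le k\}$$
is infinite. If $n\in N_\sigma$ and $n'\in N_{-\sigma}$, then $y=(z_n-z_{n'})/2$ lies in $K$ and satisfies $\sigma_jy(x_j)>d/4$ for $j\le k$. Consequently
$$\sup_{y\in K}\sum_j\alpha_jy(x_j)\ge\frac d4\sum_j|\alpha_j|$$
for all finitely supported $\alpha$, and hence for all $\alpha\in\ell_1$.

The set $R(K)$ is convex and $w^*$-compact in $\ell_\infty=\ell_1^*$. By the separation theorem, $R(K)\supset\frac d4B_{\ell_\infty}$. It remains to rescale $(x_j)$. ∎

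## 3. Proof of Theorem A

We first treat norming subspaces that contain a set which is not convex block compact. We use that set to construct, for a subspace of $X$, a norming subspace whose $w^*$-compact subsets are all metrizable.

**Proposition 3.1.** *Let $Z\subset X^*$ be closed and norming. Suppose that $Z$ fails the Mazur property and that some $K\in\mathcal K(Z)$ is not convex block compact. Then $X$ is not fully Mackey complete.*

*Proof.* Let $f\in Z^*$ be $w^*$-sequentially continuous but not $w^*$-continuous. For each $x\in X$, choose $w_x\in Z$ with
$$f(w_x)\ne w_x(x).$$
Take $(x_j)$ and $R$ from Lemma 2.2. Fix $M\ge1$ such that $\|R\|\le M$ and $K\subset MB_{X^*}$.

**Step 1: the subspace $N=Z\cap R^{-1}(c_0)$ is norming.**

Let $z\in B_Z$. For each $n$ choose $q_n\in MK$ with
$$Rq_n=(Rz)\,\mathbf 1_{[n,\infty)}.$$
Let $q\in MK\subset Z$ be a $w^*$-cluster point of $(q_n)$. Each coordinate of $Rq_n$ is eventually zero, so $Rq=0$. Hence the functionals $z-q_n+q$ belong to $N$. They have norm at most $1+2M^2$, and $z$ is a $w^*$-cluster point of them. Therefore
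$$B_Z\subset(1+2M^2)\,\overline{B_N}^{w^*},$$
and $N$ is norming.

We may thus fix $\theta>0$ and, for every $x\in X$, a functional $u_x\in B_N$ with $u_x(x)\ge2\theta\|x\|$.

**Step 2: reduction to cardinality $\mathfrak c$.**

An independent family of $\mathfrak c$ subsets of $\mathbb N$ gives sequences $v_\xi\in\{-1,1\}^{\mathbb N}$, $\xi<\mathfrak c$, such that any finitely many of them take any prescribed pattern of signs at infinitely many coordinates. Thus
$$\Big\|v+\sum_\xi\alpha_\xi v_\xi\Big\|_\infty\ge\sum_\xi|\alpha_\xi| \tag{3.1}$$
whenever $v\in c_0$ and $(\alpha_\xi)$ is finitely supported. Choose $k_\xi\in K$ with $Rk_\xi=v_\xi$.

There are closed subspaces $E\subset X$ and $V\subset Z$, both of cardinality $\mathfrak c$, such that:

- (i) $x_j\in E$ for all $j$, and $k_\xi\in V$ for all $\xi$;
- (ii) $u_x,w_x\in V$ for all $x\in E$;
- (iii) every sequence in $V$ that tends to zero pointwise on $E$ tends to zero pointwise on $X$.

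To obtain them, build increasing chains $(E_\beta)_{\beta<\omega_1}$ and $(V_\beta)_{\beta<\omega_1}$ of closed subspaces, starting from the closed spans of the vectors in (i). Put $u_x$ and $w_x$ into $V_{\beta+1}$ for each $x\in E_\beta$. For each sequence in $V_\beta$ that is not $w^*$-null, put into $E_{\beta+1}$ one vector witnessing this. Take closed spans at all stages.

Since $\mathfrak c^{\aleph_0}=\mathfrak c$, all these spaces have cardinality $\mathfrak c$. Let $E$ and $V$ be the unions of the chains. Every sequence in either union lies in a single stage, so $E$ and $V$ are closed and satisfy (i)–(iii).

Let $\rho:X^*\to E^*$ be the restriction map. Applying (iii) to constant sequences shows that $\rho$ is injective on $V$.

**Step 3: a norming subspace on which $R$ is bounded below.**

Enumerate $E=\{b_\xi:\xi<\mathfrak c\}$ and set
$$y_\xi=u_{b_\xi}+\frac\theta M k_\xi\in V .$$
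Then
$$\|y_\xi\|\le1+\theta,\qquad y_\xi(b_\xi)\ge\theta\|b_\xi\|. \tag{3.2}$$
Since $Ru_{b_\xi}\in c_0$, inequality (3.1) gives, for finitely supported $(\alpha_\xi)$,
$$\Big\|R\sum_\xi\alpha_\xi y_\xi\Big\|_\infty\ge\frac\theta M\sum_\xi|\alpha_\xi|\ge\frac{\theta}{M(1+\theta)}\Big\|\sum_\xi\alpha_\xi y_\xi\Big\|.$$
So $R$ is bounded below on $W_0=\overline{\operatorname{span}}\{y_\xi:\xi<\mathfrak c\}\subset V$.

By (i), $\|Ry\|\le M\|\rho y\|$ for all $y\in X^*$. Hence $\rho$ is also bounded below on $W_0$, and $\rho(W_0)$ is closed in $E^*$. By (3.2), $\rho(W_0)$ is norming for $E$.

**Step 4: an incomplete Mackey topology on $E$.**

Since $W_0$ separates the points of $E$, at most one $x\in E$ satisfies $f(y)=y(x)$ for all $y\in W_0$. If there is such an $x$, put $W=W_0+\mathbb Rw_x$. Otherwise put $W=W_0$. In both cases $W\subset V$, no element of $E$ represents $f|_W$, and $\rho(W)$ is a closed norming subspace of $E^*$.

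Define $h$ on $\rho(W)$ by $h(\rho y)=f(y)$ for $y\in W$. This functional is not $\sigma(E^*,E)$-continuous. By (iii), it is $\sigma(E^*,E)$-sequentially continuous.

The space $W\cap\ker R$ has dimension at most one. Hence the vectors $x_j$, together with at most one further vector of $E$, separate the points of $\rho(W)$. Every $\sigma(E^*,E)$-compact subset of $\rho(W)$ is therefore metrizable, and so $h$ is continuous on it.

By (G), $(E,\mu(E,\rho(W)))$ is not complete. By (H), $X$ is not fully Mackey complete. ∎

For convex block compact sets we use functionals that depend only on a separable subspace.

**Lemma 3.2.** *Let $F\subset X$ be a closed separable subspace, let $\psi\in F^{\perp\perp}\subset X^{**}$, and let $K\in\mathcal K(X^*)$ be convex block compact. If $\psi|_K$ is $w^*$-sequentially continuous, then it is $w^*$-continuous.*

*Proof.* Write $\psi=\psi_0\circ\pi$, where $\pi:X^*\to F^*$ is the restriction map and $\psi_0\in F^{**}$. The set $\pi(K)$ is $w^*$-metrizable, so it suffices to show that $\psi_0$ is $w^*$-sequentially continuous on it.

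Suppose that $y_n,y\in K$ and $\pi y_n\to\pi y$ weak\*. Consider any subsequence along which the bounded sequence $(\psi(y_n))$ converges, say to $a$. This subsequence has a convex block sequence $(z_k)$ converging weak\* to some $z\in K$. Then $\pi z=\pi y$, and so
$$\psi(y)=\psi(z)=\lim_k\psi(z_k)=a.$$
Hence $\psi(y_n)\to\psi(y)$. ∎

**Proof of Theorem A.** The implication (2)⇒(1) is [4, Proposition 10], and (2)⇔(3) is [5, Theorem 3.3].

To prove (1)⇒(2), let $X$ be fully Mackey complete. Suppose, towards a contradiction, that $Y\subset X^*$ is closed and norming and that $f\in Y^*$ is $w^*$-sequentially continuous but not $w^*$-continuous.

A Hahn–Banach extension of $f$ lies in $X^{**}\setminus X$, so $X$ is not reflexive. By the Eberlein–Šmulian theorem, $X$ has a closed separable nonreflexive subspace $F$. Since $F^{\perp\perp}\cap X=F$, we can choose $\psi\in F^{\perp\perp}\setminus X$.

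If $\psi|_Y$ is not $w^*$-continuous, put $Z=Y$. Otherwise $\psi|_Y$ is evaluation at a unique $x_0\in X$. In that case choose $u\in X^*$ with $\psi(u)\ne u(x_0)$, put $Z=Y\oplus\mathbb Ru$, and extend $f$ to $Z$ by Lemma 2.1(b).

In both cases $Z$ is closed and norming, $f$ is $w^*$-sequentially continuous on $Z$, and neither $f$ nor $\psi|_Z$ is $w^*$-continuous.

By Proposition 3.1, every member of $\mathcal K(Z)$ is convex block compact. Lemma 3.2, (G) and the full Mackey completeness of $X$ now give:

$(*)$ *If $W\subset Z$ is closed and norming and $\psi|_W$ is $w^*$-sequentially continuous, then $\psi|_W$ is $w^*$-continuous.*

Taking $W=Z$, we see that $\psi|_Z$ is not $w^*$-sequentially continuous. In particular, $g=\psi|_Z-f$ is not $w^*$-continuous. By Lemma 2.1(a), the closed subspace $W=\ker g$ is norming.

On $W$ we have $\psi=f$, so $(*)$ yields $x\in X$ with $\psi|_W=x|_W$. The functional $(\psi-x)|_Z$ vanishes on $\ker g$, and hence equals $sg$ for some scalar $s$. That is,
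$$(1-s)\,\psi|_Z=x|_Z-sf .$$
If $s=1$, then $f$ is $w^*$-continuous. If $s\ne1$, then $\psi|_Z$ is $w^*$-sequentially continuous. Both conclusions are contradictions. ∎

## 4. Proof of Theorem B

### The space

We use the classical coherent sequence that underlies the construction of an Aronszajn tree [7, Chapter II, §5]. It consists of injections $e_\gamma:\gamma\to\omega$, for $\gamma<\omega_1$, such that
$$\{\alpha<\delta:e_\gamma(\alpha)\ne e_\delta(\alpha)\}\ \text{ is finite whenever }\delta<\gamma<\omega_1 .$$

Put $\Gamma=\omega_1\times\omega$ and $\Gamma_\delta=\delta\times\omega$. Let $A_\gamma\subset\Gamma_\gamma$ be the graph of $e_\gamma$, and let $a_\gamma=\mathbf 1_{A_\gamma}$. Define
$$X=\overline{\operatorname{span}}\big(c_0(\Gamma)\cup\{a_\gamma:\gamma<\omega_1\}\big)\subset\ell_\infty(\Gamma).$$
Every element of $X$ has countable support.

For $\delta<\omega_1$, let $P_\delta x=x\mathbf 1_{\Gamma_\delta}$. If $\gamma\le\delta$, then $P_\delta a_\gamma=a_\gamma$. If $\gamma>\delta$, then $P_\delta a_\gamma-a_\delta$ is finitely supported. Hence $P_\delta$ is a contractive projection of $X$ onto the separable subspace
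$$X_\delta=\overline{\operatorname{span}}\big(c_0(\Gamma_\delta)\cup\{a_\gamma:\gamma\le\delta\}\big).$$

Let $Q_\delta$ be the rational linear span of $\{\mathbf 1_{\{t\}}:t\in\Gamma_\delta\}\cup\{a_\gamma:\gamma<\delta\}$. This set is countable, and $Q_\delta+\mathbb Qa_\delta$ is dense in $X_\delta$. For limit $\delta$ we have $Q_\delta=\bigcup_{\beta<\delta}Q_\beta$.

Fodor's pressing-down lemma says that a regressive function on a stationary subset of $\omega_1$ is constant on a stationary set. Since countable unions of nonstationary sets are nonstationary, it gives:

**(PD)** *If $S\subset\omega_1$ is a stationary set of limit ordinals and $q_\delta\in Q_\delta$ for $\delta\in S$, then $\delta\mapsto q_\delta$ is constant on a stationary subset of $S$.*

### The space is fully Mazur

**Lemma 4.1.** *Every $x^*\in X^*$ satisfies $x^*=x^*\circ P_\delta$ for all sufficiently large $\delta<\omega_1$.*

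*Proof.* If the equality holds for one $\delta$, it holds for all larger ones. Suppose it never holds. Then for each $\delta$ there is a norm-one $x\in X$ that vanishes on $\Gamma_\delta$ and has $x^*(x)>0$.

Since supports are countable, we can recursively choose $\omega_1$ disjointly supported norm-one vectors on which $x^*$ is positive. For some $\eta>0$, infinitely many of them satisfy $x^*(x)>\eta$. Their finite sums have norm one, which contradicts the boundedness of $x^*$. ∎

Fix a closed norming subspace $Y\subset X^*$, with norming constant $c\in(0,1]$. Put
$$Y_\delta=\{y\in Y:y=y\circ P_\delta\},\qquad p_\delta(x)=\sup_{y\in B_{Y_\delta}}|y(x)|.$$
The seminorms $p_\delta$ increase with $\delta$, are dominated by the norm, and satisfy $p_\delta=p_\delta\circ P_\delta$. By Lemma 4.1, for every unbounded $T\subset\omega_1$,
$$\sup_{\delta\in T}p_\delta(x)\ge c\|x\|\qquad(x\in X). \tag{4.1}$$

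**Lemma 4.2.** *Let $\varepsilon=c^2/9$. For unboundedly many $\delta<\omega_1$, we have $p_\delta(x)\ge\varepsilon\|x\|$ for all $x\in X_\delta$.*

*Proof.* Suppose not. By scaling and approximation, for every sufficiently large limit ordinal $\delta$ there is a vector
$$x_\delta=h_\delta+\lambda_\delta a_\delta,\qquad h_\delta\in Q_\delta,\quad\lambda_\delta\in\mathbb Q,$$
with $\|x_\delta\|>1$ and $p_\delta(x_\delta)<\varepsilon$. By (PD) and the countability of $\mathbb Q$, there is a stationary set $S$ on which $h_\delta=h$ and $\lambda_\delta=\lambda$ are constant.

For $\delta\in S$ we have $p_\delta(h)<\varepsilon+|\lambda|$. Also $\|h\|>1-|\lambda|$. By (4.1), $c(1-|\lambda|)<\varepsilon+|\lambda|$, and hence
$$|\lambda|>\frac{c-\varepsilon}{1+c}\ge\frac c4 . \tag{4.2}$$

Let $S'$ be the set of $\delta\in S$ for which there is $\gamma\in S$ with $\gamma>\delta$ and $e_\gamma|_\delta\ne e_\delta$. The functions $e_\delta$ with $\delta\in S\setminus S'$ form a chain under extension. If $S\setminus S'$ were unbounded, their union would be an injection of $\omega_1$ into $\omega$. So $S\setminus S'$ is bounded, and $S'$ is stationary.

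For $\delta\in S'$, choose $\gamma$ as in the definition of $S'$ and put
$$d_\delta=P_\delta a_\gamma-a_\delta .$$
This is a nonzero function with values in $\{-1,0,1\}$ and with finite support contained in $\Gamma_\delta$. Thus $d_\delta\in Q_\delta$ and $\|d_\delta\|=1$. Since $x_\gamma-x_\delta=\lambda(a_\gamma-a_\delta)$,
$$|\lambda|\,p_\delta(d_\delta)=p_\delta(x_\gamma-x_\delta)\le p_\gamma(x_\gamma)+p_\delta(x_\delta)<2\varepsilon .$$
By (4.2), $p_\delta(d_\delta)<8\varepsilon/c=8c/9$.

A second application of (PD) gives a single norm-one vector $d$ such that $p_\delta(d)<8c/9$ for unboundedly many $\delta$. This contradicts (4.1). ∎

Now let $x^*\in X^*$ with $\|x^*\|\le\varepsilon$. Choose $\delta$ as in Lemma 4.2, large enough that $x^*=x^*\circ P_\delta$. Then $|x^*(x)|\le p_\delta(x)$ for $x\in X_\delta$. By the bipolar theorem, $x^*|_{X_\delta}$ lies in the $w^*$-closure of
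$$\{y|_{X_\delta}:y\in B_{Y_\delta}\}\subset B_{X_\delta^*}.$$
The ball $B_{X_\delta^*}$ is $w^*$-metrizable, so some sequence $(y_n)$ in $B_{Y_\delta}$ converges to $x^*$ pointwise on $X_\delta$. For every $x\in X$,
$$y_n(x)=y_n(P_\delta x)\longrightarrow x^*(P_\delta x)=x^*(x).$$
By scaling, $S_1(Y)=X^*$. Since $Y$ was arbitrary, $X$ is fully Mazur.

### Failure of property (C)

For $\omega\le\gamma<\omega_1$, let
$$C_\gamma=\big\{x\in X:\ \{t\in A_\gamma:x(t)<1-\eta\}\text{ is finite for every }\eta>0\big\}.$$
Each $C_\gamma$ is closed and convex, and contains $a_\gamma$. These sets decrease with $\gamma$, because $A_\delta\setminus A_\gamma$ is finite for $\delta<\gamma$. Hence every countable subfamily has nonempty intersection.

On the other hand, any $x\in X$ is supported in some $\Gamma_\delta$. It then vanishes on the infinite set $A_{\delta+\omega}\setminus\Gamma_\delta$, so $x\notin C_{\delta+\omega}$. Thus $\bigcap_\gamma C_\gamma=\emptyset$, and $X$ fails (C).

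### Representation as $C(L)$

Let $\mathfrak A$ be the algebra of subsets of $\Gamma$ generated by the finite sets and the sets $A_\gamma$. Let $L$ be its Stone space, which has weight $|\mathfrak A|=\omega_1$.

The sets $A_\gamma$ form a chain modulo finite sets. Therefore the closed linear span of the indicators of members of $\mathfrak A$ is $X\oplus\mathbb R\mathbf 1_\Gamma$, and this space is isometric to $C(L)$.

The subspace $X_1=c_0(\Gamma_1)\cong c_0$ is complemented in $X$, so $X\cong X\oplus\mathbb R\cong C(L)$. Being fully Mazur and having (C) are isomorphic invariants. Hence $C(L)$ is fully Mazur and fails (C).

The principal ultrafilters form an open discrete subset of $L$. Its complement is the Stone space of $\mathfrak A$ modulo the finite sets. This quotient algebra is generated by the classes of the $A_\gamma$ with $\gamma$ a nonzero limit ordinal. These classes form a strictly increasing chain of order type $\omega_1$, containing neither $0$ nor $1$. Sending the $\alpha$-th class to $[0,\alpha]$ identifies the quotient algebra with the algebra of clopen subsets of $[0,\omega_1]$.

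Thus $L$ is the union of an open discrete set and a closed copy of $[0,\omega_1]$. It is therefore scattered, and restriction maps $C(L)$ onto $C[0,\omega_1]$. This proves Theorem B. ∎

## 5. Consequences and a remark on dual spaces

**Corollary 5.1.** *If $X$ is fully Mackey complete, then $(X^*,w^*)$ has the Mazur property and $|X^*|\le(\operatorname{dens}X)^{\aleph_0}$. In particular, every fully Mackey complete Grothendieck space is reflexive.*

*Proof.* Apply Theorem A(2) to $Y=X^*$, and Theorem A(3) to a closed norming subspace of density at most $\operatorname{dens}X$. In a Grothendieck space every element of $X^{**}$ is $w^*$-sequentially continuous, which gives the last assertion. ∎

**Corollary 5.2.** *Full Mackey completeness does not pass to quotients.*

*Proof.* Use Theorem B and the fact that $C[0,\omega_1]$ is not fully Mackey complete [5, Corollary 4.4]. ∎

**Remark 5.3.** Problem 4.15 of [5] asks whether $X^*$ is fully Mackey complete whenever $X$ is $w^*$-sequentially dense in $X^{**}$. The answer is yes, by a direct application of a theorem of Pytkeev [10]. His theorem implies that pointwise compact sets of Baire-one functions on a $K$-analytic space, in particular on any compact space, are Fréchet–Urysohn.

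If $X$ is $w^*$-sequentially dense in $X^{**}$, then $(B_{X^{**}},w^*)$ is such a set of functions on $(B_{X^*},w^*)$. It is therefore Fréchet–Urysohn, and $X^*$ is fully Mackey complete by [4]. The converse is [5, Theorem 4.5].

## References

1. J. Bonet and B. Cascales, *Noncomplete Mackey topologies on Banach spaces*, Bull. Aust. Math. Soc. 81 (2010), 409–413.
2. J. Bourgain, *La propriété de Radon–Nikodym*, Publ. Math. Univ. Pierre et Marie Curie 36 (1979).
3. A. J. Guirao and V. Montesinos, *Completeness in the Mackey topology*, Funktsional. Anal. i Prilozhen. 49 (2015), no. 2, 21–33.
4. A. J. Guirao, V. Montesinos and V. Zizler, *A note on Mackey topologies on Banach spaces*, J. Math. Anal. Appl. 445 (2017), 944–952.
5. A. J. Guirao, G. Martínez-Cervantes and J. Rodríguez, *Completeness in the Mackey topology by norming subspaces*, arXiv:1812.10669.
6. G. Köthe, *Topological Vector Spaces I*, Springer, 1969.
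7. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
8. H. Pfitzner, *Boundaries for Banach spaces determine weak compactness*, Invent. Math. 182 (2010), 585–604.
9. G. Martínez-Cervantes and A. Poveda, *On the property (C) of Corson and other sequential properties of Banach spaces*, arXiv:2303.02122.
10. E. G. Pytkeev, *On spaces of Baire I functions over K-analytic spaces*, Math. Notes 52 (1992), 953–959.
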